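\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\rot}{rot}
\newcommand{\Id}{\mathrm{Id}}

\title[A local proof of Talaska formula at internal edges]{A local proof of Talaska formula for internal edge vectors on plabic networks in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talaska expressed the boundary measurements of a perfectly oriented network in the disk as ratios of sums over flows. Abenda and Grinevich attached a vector to every edge of a plabic network, as a signed sum over walks, and extended her formula to these vectors.

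We give a short proof of the extended formula. Instead of summing over walks, we substitute the flow polynomials into the linear relations at the vertices. Only one edge can then be used twice, and the terms in which this happens cancel in pairs. The proof needs neither loop erasure nor determinants.

The same identity shows that the relations have full rank. We also recover Postnikov's boundary measurement matrix at the sources without appealing to Talaska's theorem.

\medskip \noindent {\sc 2020 MSC.} 14M15; 05C10, 05C22.

\noindent {\sc Keywords.} Totally non-negative Grassmannians, plabic networks in the disk, boundary measurement map, edge vectors, flows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Totally non-negative Grassmannians belong to Lusztig's theory of total positivity \cite{Lus}. Postnikov \cite{Pos} parametrized their cells by weighted directed networks in the disk. His boundary measurements are signed sums over walks, and these sums are infinite if the network has directed cycles. Talaska \cite{Tal1} evaluated them as ratios of finite sums over flows. Planar bicolored (plabic) networks are now also used for scattering amplitudes \cite{ABC} and for KP solitons \cite{KW}.

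Some applications need data inside the network. For this purpose Abenda and Grinevich \cite{AG}, see also \cite{AG1}, defined a vector at every edge and extended Talaska's formula to it. The signs in their definition are fixed by a ray direction, a device taken from Gekhtman, Shapiro and Vainshtein \cite{GSV}. These vectors are used in the construction of real regular KP divisors \cite{AG2} and in the study of signatures on plabic graphs \cite{AG3}.

The proofs of such formulas known to us follow one of two routes. The first multiplies the infinite sum over walks by the expected denominator and cancels terms. One follows a walk until it either closes a loop or meets a cycle of the denominator, decides which happens first, and checks that moving the corresponding cycle is an involution. This is the method of \cite{Tal1,Tal2,AG}, and Viennot's heaps \cite{Vie} give a related approach. The second route is Cramer's rule, where a determinant and its cofactors are expanded over permutations and the signs of the permutations are matched with paths and cycles. It goes back to Mason and Coates \cite{Mas,Coa}; see \cite{CT} for a version with Grassmann integrals and \cite{Sp} for Kasteleyn determinants in the disk.

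\smallskip

\textbf{Main results.} We check directly that the expected answer solves the equations. Let $T$ be the matrix of signed steps from one edge to the next, $Z$ the sum over conservative flows, and $N$ the matrix of sums over flows from one edge to another. We prove the polynomial identity
\[
(\Id-T)\,N=Z\cdot\Id
\]
in Proposition \ref{prop:local}. Multiplying by $T$ puts one edge in front of a flow, so this edge is the only one that can be repeated. The cycle to be moved is therefore known in advance. There is no search along a walk, no permutation, and no infinite sum in the cancellation. We obtain the three principal statements of \cite{AG}:
\begin{enumerate}
\item The relations at the vertices have full rank and determinant $Z$ (Theorem \ref{theo:rank}; \cite[Theorem 3.11]{AG});
\item Every edge vector is given by the flow formula, with subtraction-free denominator (Theorem \ref{theo:main}; \cite[Theorem 4.1]{AG});
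\item At the sources one gets Postnikov's matrix (Corollary \ref{cor:source}; \cite[Corollary 4.2]{AG}).
\end{enumerate}
The main theorem is the second one. Its proof consists of two elementary lemmas on cycles and flows and of Proposition \ref{prop:local}. The only outside result it uses is that the turning angles of a simple closed polygon add up to $\pm2\pi$, which is also used in \cite{AG}.

The contribution of this paper is the short derivation, and its ingredients have precedents. Once the sign of a cycle is known, the identity above is a case of the classical path and cycle formula for an inverse matrix \cite{Mas,Vie,Tal2}, which we do not assume. Moving a cycle between a path and a family of cycles is the device of Straubing \cite{Str} and Zeilberger \cite{Zei}, and it also underlies \cite{Tal1,AG}. Checking a linear relation by pairing configurations locally is familiar from fermionic observables \cite{CS}. Lis \cite{Lis} gives an analogous description of the inverse of the Kac--Ward matrix, which is also indexed by edges.

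\smallskip

\textbf{Final remarks.} The graphs in \cite{AG} have internal vertices of degree two or three and no components isolated from the boundary. We need neither restriction. Planarity enters the proof of the main theorem only through the sign of a cycle. Hence the same argument applies on other surfaces (see \cite{Mach} for boundary measurements there) whenever the steps can be signed so that all cycles are negative. We do not discuss the transformation rules of edge vectors or the conjecture on null vectors in \cite{AG}.

\section{Plabic networks in the disk}

In this Section we fix the class of networks and the terminology.

\begin{definition}\label{def:graph}\textbf{Plabic network.}
Let $\mathcal G$ be a finite directed graph embedded in a disk, such that:
\begin{enumerate}
\item The boundary vertices $b_1,\dots,b_n$, numbered clockwise, have degree one, so each is a source or a sink;
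\item The orientation is \emph{perfect}: every internal vertex has exactly one incoming edge (white vertex) or exactly one outgoing edge (black vertex).
\end{enumerate}
A plabic network $\mathcal N$ is such a graph with a weight $w_e$ on each edge $e$.
\end{definition}

We write $I=\{i_1<\dots<i_k\}$ for the set of indices of the sources, $\bar I$ for that of the sinks, and $u_j$ for the edge at $b_j$. The weights are treated as independent variables unless numerical values are mentioned.

As in \cite{AG}, the edges are straight segments and the boundary vertices lie on a straight piece of the boundary. We take this piece horizontal, with the rest of the graph above its line. A curved edge is drawn as a polygonal line with bivalent vertices at the corners.

A \emph{walk} is a sequence of edges $W=(e_1,\dots,e_m)$, each starting where the previous one ends. A \emph{trail} is a walk without repeated edges, called an edge loop-erased walk in \cite{AG}. A \emph{cycle} is a trail which ends at its starting vertex. We denote concatenation by juxtaposition. The weight $w(\cdot)$ of a walk or of a set of edges is the product of the weights of its edges, counted with multiplicity.

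\section{Edge vectors and their linear relations}

In this Section we recall the definitions of \cite{AG} and prove the local identity.

\begin{definition}\textbf{Gauge rays and intersection numbers.}
A gauge ray direction $\mathfrak l$ points upwards, is not the direction of any edge, and is such that the rays in this direction from the boundary vertices contain no internal vertex. Let $\mathfrak l_s$ be the open ray from the source $b_s$, $s\in I$. The number of these rays crossed by the edge $e$ is denoted by $\inter(e)$.
\end{definition}

The graph lies in the upper half-plane, so crossing $\mathfrak l_s$ is the same as crossing the whole line containing it. Therefore
\begin{equation}\label{eq:side}
\begin{gathered}
\text{a walk crosses $\mathfrak l_s$ an odd number of times if and only if}\\
\text{it begins and ends on opposite sides of the line of $\mathfrak l_s$.}
\end{gathered}
\end{equation}
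A walk from $b_s$ itself is understood to begin on the side into which $u_s$ points.

\begin{definition}\textbf{Local winding number.}
For consecutive edges $e,f$, let $\tau(e,f)\in(-\pi,\pi)$ be the turning angle from $e$ to $f$. Put $\wind(e,f)=1$ if this turn passes through the direction $\mathfrak l$ counterclockwise, $\wind(e,f)=-1$ if it does so clockwise, and $\wind(e,f)=0$ otherwise.
\end{definition}

If $\theta(e)\in(0,2\pi)$ is the counterclockwise angle from $\mathfrak l$ to $e$, this definition reads
\begin{equation}\label{eq:angle}
2\pi\wind(e,f)=\tau(e,f)+\theta(e)-\theta(f).
\end{equation}
In \cite{AG} consecutive edges may also be drawn antiparallel, and the winding is then defined by separating them slightly and taking a limit. The angle identities we use persist in this limit, with $\tau=\pm\pi$.

For a walk $W=(e_1,\dots,e_m)$ put
\[
\wind(W)=\sum_{r=1}^{m-1}\wind(e_r,e_{r+1}),\qquad \inter(W)=\sum_{r=1}^m\inter(e_r).
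\]

\begin{definition}\textbf{Edge vector.}
Assign a vector $B_j$ to each sink $b_j$. The edge vector at $e$ is
\begin{equation}\label{eq:def_E}
E_e=\sum_{j\in\bar I}\ \sum_{W:\,e\to b_j}(-1)^{\wind(W)+\inter(W)}\,w(W)\,B_j,
\end{equation}
where $W$ runs over all walks with first edge $e$ which end at $b_j$.
\end{definition}

This is a formal power series in the weights. It converges when they are small.

\subsection{Conservative flows and edge flows}

\begin{definition}\textbf{Flows \cite{Tal1,AG}.}
A \emph{conservative flow} is a set of edges, possibly empty, which contains no boundary edge and has equally many incoming and outgoing edges at every internal vertex. These sets form the family $\mathcal C(\mathcal G)$.

An \emph{edge flow at $e$} is a set $F$ of edges such that $e\in F$, the set $F\setminus\{e\}$ contains no edge leaving a source, and at every internal vertex the number of incoming edges of $F$ equals the number of outgoing edges of $F\setminus\{e\}$. Those containing the sink edge $u_j$ form the family $\mathcal F_{e,b_j}(\mathcal G)$.
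\end{definition}

\begin{lemma}\label{lem:flows}\textbf{Decomposition of flows.}
\begin{enumerate}
\item Every cycle is a simple polygon, and every conservative flow is a union of vertex-disjoint cycles in a unique way.
\item The elements of $\mathcal F_{e,b_j}(\mathcal G)$ are the edge-disjoint unions $P\cup C$ of a trail $P$ from $e$ to $b_j$ and a conservative flow $C$. The pair $(P,C)$ is determined by the union.
\end{enumerate}
\end{lemma}

\begin{proof}
By perfectness, the two numbers required to be equal at a vertex are at most one. This gives (1), since the edges of a cycle form a conservative flow.

For the same reason, each edge of an edge flow $F$ which ends at an internal vertex has exactly one continuation in $F\setminus\{e\}$, and each edge of $F\setminus\{e\}$ continues exactly one edge of $F$. So $F$ splits into cycles and one trail from $e$ to a sink. Any trail from $e$ inside $F$ must follow these continuations, which gives uniqueness. Conversely, a union $P\cup C$ as in (2) satisfies the definition of an edge flow.
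\end{proof}

For $F=P\cup C$ as in the Lemma, one defines $\wind(F)=\wind(P)$ and $\inter(F)=\inter(P)$.

\begin{lemma}\label{lem:sign}\textbf{The sign of a cycle.}
If $(e_1,\dots,e_m)$ is a cycle and $e_{m+1}=e_1$, then
\[
\sum_{r=1}^m\bigl(\wind(e_r,e_{r+1})+\inter(e_r)\bigr)\quad\text{is odd.}
\]
\end{lemma}

\begin{proof}
The cycle is a simple polygon, so its turning angles add up to $\pm2\pi$ (the polygonal case of \cite{Hopf}). By \eqref{eq:angle} the winding numbers add up to $\pm1$. By \eqref{eq:side} each ray is crossed an even number of times.
\end{proof}

\subsection{The linear system and its inverse}

Let $T$ be the square matrix, indexed by the edges, with entries
\[
T_{ef}=\begin{cases}(-1)^{\inter(e)+\wind(e,f)}\,w_e&\text{if $f$ starts where $e$ ends,}\\ 0&\text{otherwise.}\end{cases}
\]
For a walk $W=(e_1,\dots,e_m)$ put $t(W)=T_{e_1e_2}\cdots T_{e_{m-1}e_m}$, which is $1$ if $m=1$. Define the polynomials
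\[
Z=\sum_{C\in\mathcal C(\mathcal G)}w(C),\qquad N_{eg}=\sum_{(P,C)}t(P)\,w(C).
\]
In the second sum $P$ is a trail with first edge $e$ and last edge $g$, and $C$ is a conservative flow having no edge in common with $P$.

\begin{proposition}\label{prop:local}\textbf{The local identity.}
$(\Id-T)\,N=Z\cdot\Id$.
\end{proposition}

\begin{proof}
Fix edges $e,g$. Consider the pairs $(Q,C)$ where $Q$ is a possibly empty trail such that $eQ$ is a walk with last edge $g$, and $C$ is a conservative flow having no edge in common with $Q$. The edge $e$ is allowed to occur in $Q$ or in $C$. Let $S$ be the sum of $t(eQ)\,w(C)$ over these pairs. Sorting by the first edge $f$ of $Q$, if there is one, we get
\[
S=Z\,\delta_{eg}+\sum_f T_{ef}N_{fg}.
\]

The pairs in which $e$ occurs in neither $Q$ nor $C$ contribute $N_{eg}$ to $S$. We show that the others cancel. If $e\in C$, let $L$ be the cycle of $C$ through $e$, listed with $e$ last. The map
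\[
(Q,C)\longmapsto(LQ,\ C\setminus L)
\]
is a bijection from the pairs with $e$ in the flow to the pairs with $e$ in the trail. Its inverse cuts the trail just after $e$ and adds the first piece, which is a cycle, to the flow. By Lemma \ref{lem:sign} we have $t(eLQ)=-w(L)\,t(eQ)$, so corresponding terms are opposite. Hence $S=N_{eg}$.
\end{proof}

Put $\beta_{u_j}=(-1)^{\inter(u_j)}w_{u_j}B_j$ for $j\in\bar I$, and $\beta_e=0$ at all other edges. The linear system of \cite{AG} for unknown vectors $X_e$ consists of the relations $X_e=\sum_fT_{ef}X_f$ for the edges $e$ ending at internal vertices, and the boundary conditions $X_{u_j}=\beta_{u_j}$ for $j\in\bar I$. The rows of $T$ at the sink edges vanish, so the system is
\begin{equation}\label{eq:system}
(\Id-T)\,X=\beta.
\end{equation}

\begin{theorem}\label{theo:rank}\textbf{Full rank of the relations.}
For all values of the weights with $Z\neq0$, and in particular for all positive weights, the system \eqref{eq:system} has the unique solution $X=N\beta/Z$. Moreover, $\det(\Id-T)=Z$.
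\end{theorem}

\begin{proof}
By Proposition \ref{prop:local}, $N/Z$ is the inverse of $\Id-T$. This proves the first claim.

Let $D=\det(\Id-T)$. The variable $w_e$ occurs in $T$ only as a common factor of row $e$, so the $(e,e)$ cofactor of $\Id-T$ is $D|_{w_e=0}$. Also $N_{ee}=Z|_{w_e=0}$. The two expressions for the $(e,e)$ entry of the inverse give $D|_{w_e=0}/D=Z|_{w_e=0}/Z$. Thus $D/Z$ depends on none of the weights, and it equals $1$ when they all vanish.
\end{proof}

In \cite{AG} the rows and columns of the sink edges are removed from the matrix. This does not change the determinant, because these are rows of the identity matrix.

\section{Talaska formula at internal edges}

We can now read off the main theorem.

\begin{theorem}\label{theo:main}\textbf{The flow formula for edge vectors \cite{AG}.}
Let $\mathcal N$ be a plabic network with gauge ray direction $\mathfrak l$ and arbitrary vectors $B_j$ at the sinks. Then, at every edge $e$,
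\begin{equation}\label{eq:main}
E_e=\sum_{j\in\bar I}\ \frac{\displaystyle\sum_{F\in\mathcal F_{e,b_j}(\mathcal G)}(-1)^{\wind(F)+\inter(F)}\,w(F)}{\displaystyle\sum_{C\in\mathcal C(\mathcal G)}w(C)}\ B_j .
\end{equation}
In particular, $E_e$ is rational in the weights with subtraction-free denominator. It is defined for all positive weights, and the vectors $E_e$ form the solution of \eqref{eq:system}.
\end{theorem}

\begin{proof}
For a walk $W$ ending at the sink $b_j$ we have
\begin{equation}\label{eq:term}
t(W)\,\beta_{u_j}=(-1)^{\wind(W)+\inter(W)}\,w(W)\,B_j .
\end{equation}
So \eqref{eq:def_E} says that $E=(\Id+T+T^2+\cdots)\beta=(\Id-T)^{-1}\beta$. Since $Z$ has constant term $1$, Proposition \ref{prop:local} gives $E=N\beta/Z$. By \eqref{eq:term} and Lemma \ref{lem:flows}(2), this is \eqref{eq:main}.
\end{proof}

Next we compare the edge vectors at the sources with the boundary measurements. Let $W$ be a walk from a source $b_i$ to a sink $b_j$. Close it by the horizontal segment $c$ from $b_j$ to $b_i$, and let $2\pi\rot(W)$ be the sum of the turning angles of the resulting closed polygon. Let $\sigma(i,j)$ be the number of sources strictly between $b_i$ and $b_j$. Postnikov's boundary measurement matrix $A$ \cite{Pos} has the identity matrix in the columns $I$. With the sign of a walk written as in \cite[Section 2.1]{GSV}, its other entries are
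\begin{equation}\label{eq:A}
A^r_j=(-1)^{\sigma(i_r,j)}\sum_{W:\,b_{i_r}\to b_j}(-1)^{\rot(W)-1}\,w(W),\qquad j\in\bar I.
\end{equation}

\begin{corollary}\label{cor:source}\textbf{Edge vectors at the sources.}
Let $e=u_{i_r}$, and let the $B_j$ be the corresponding vectors of the standard basis of $\mathbb R^n$. Then, for $j\in\bar I$, every $F\in\mathcal F_{e,b_j}(\mathcal G)$ satisfies $\wind(F)+\inter(F)\equiv\sigma(i_r,j)\pmod 2$, and
\[
(E_e)_j=A^r_j=(-1)^{\sigma(i_r,j)}\ \frac{\sum_{F\in\mathcal F_{e,b_j}(\mathcal G)}w(F)}{\sum_{C\in\mathcal C(\mathcal G)}w(C)} .
\]
\end{corollary}

\begin{proof}
Write $i=i_r$, and let $W$ be any walk from $b_i$ to $b_j$. Put $\eta=1$ if $u_i$ points into the side of the line of $\mathfrak l_i$ which contains $b_j$, and $\eta=0$ otherwise. All congruences are modulo $2$. By \eqref{eq:side},
\[
\inter(W)\equiv\sigma(i,j)+1-\eta .
\]
Summing \eqref{eq:angle} around the closed polygon gives
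\[
\rot(W)=\wind(W)+\wind(u_j,c)+\wind(c,u_i).
\]
The turn from $u_j$ to $c$ passes through downward directions only, so $\wind(u_j,c)=0$. The turn from $c$ to $u_i$ passes through upward directions, and $c$ points away from the side containing $b_j$. So this turn meets $\mathfrak l$ exactly when $\eta=1$. Therefore $\wind(W)\equiv\rot(W)-\eta$, and
\[
\wind(W)+\inter(W)\equiv\sigma(i,j)+\rot(W)-1 .
\]
Thus the series for $(E_e)_j$ and the series \eqref{eq:A} agree term by term.

If $W$ is a trail, then by perfectness it visits no vertex twice. The closed polygon is then simple and $\rot(W)=\pm1$. This gives the parity of the flows, and the last formula follows from Theorem \ref{theo:main}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
\draw[dashed] (-0.8,0)--(4.8,0);
\draw[->,dotted] (0,0)--(0,2) node[left]{$\mathfrak l_2$};
\node[circle,fill,inner sep=1pt,label=below:{$b_2$}] (s) at (0,0) {};
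\node[circle,fill,inner sep=1pt,label=below:{$b_1$}] (t) at (4,0) {};
\node[circle,fill,inner sep=2.2pt] (U) at (1,1) {};
\node[circle,draw,inner sep=2.2pt] (V) at (3,1) {};
\node[circle,draw,inner sep=2.2pt] (Y) at (2,2) {};
\draw[->] (s)--(U) node[midway,below right]{$u_2$};
\draw[->] (U)--(V) node[midway,below]{$e$};
\draw[->] (V)--(Y) node[midway,above right]{$f$};
\draw[->] (Y)--(U) node[midway,above left]{$h$};
\draw[->] (V)--(t) node[midway,above right]{$u_1$};
\end{tikzpicture}
\caption{The network of Example \ref{ex:cycle}.}\label{fig:cycle}
\end{figure}

\begin{example}\label{ex:cycle}
In Figure \ref{fig:cycle} let $w_f=p$ and let all other weights be $1$. No edge crosses the gauge ray, the only non-zero local winding number is $\wind(e,f)=1$, and $Z=1+p$. The numerators in \eqref{eq:main} at $e$, $u_1$ and $f$ are $1$, $1+p$ and $p$. The relation $E_e=E_{u_1}-E_f$ at the trivalent white vertex becomes
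\[
1=(1+p)-p.
\]
The two terms $p$ come from the same set $\{e,f,h,u_1\}$. It is read once as the trail $(u_1)$ together with the cycle $(f,h,e)$, and once as the trail $(f,h,e,u_1)$. This is the cancellation in Proposition \ref{prop:local}.
\end{example}

\end{document}
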